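\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
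\newcommand{\cV}{\mathcal{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[A short proof of the ergodic theorem along primes $x^2+ny^2$]
{A short proof of the pointwise ergodic theorem along primes of the form $x^2+ny^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fornal proved that ergodic averages along polynomial values of primes of the form
$x^2+ny^2$ converge almost everywhere for functions in $L^\rho$, $1<\rho<\infty$, and satisfy
variation, oscillation and jump inequalities. We give a short proof of these results in full.
It uses no Ionescu--Wainger theory, no multi-frequency maximal inequality, no sampling principle
and no estimate for complete exponential sums. The only ergodic averages for which we quote
estimates are Birkhoff's. The main step is a Littlewood--Paley inequality with a logarithmic loss,
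proved by expanding even moments and applying Plancherel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff's theorem describes the averages of a function along a whole orbit. Bourgain showed that
the circle method makes it possible to sample the orbit at arithmetically defined times instead.
The two basic results are due to him \cite{Bou89} and to Wierdl \cite{Wie88}. In both,
$(X,\mu,T)$ is a $\sigma$-finite measure-preserving system and $f\in L^\rho(X)$ with $1<\rho<\infty$.

\begin{thm}[Bourgain]\label{thm:bourgain}
For $P\in\ZZ[x]$, the averages $\frac1m\sum_{k\le m}f(T^{P(k)}x)$ have a limit almost everywhere.
\end{thm}

\begin{thm}[Wierdl]\label{thm:wierdl}
The averages $\frac1{\pi(m)}\sum_{p\le m}f(T^px)$ over the primes have a limit almost everywhere.
\end{thm}

Here and below, $T$ is assumed invertible whenever a negative power of it occurs. Fix an integer
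$n\ge1$ and a polynomial $P\in\ZZ[x]$. Let $\PP_n$ be the set of primes $u^2+nv^2$ with
$u,v\in\ZZ$, and for $m\ge\min\PP_n$ put
\[
  A_mf(x)=\frac1{|\PP_n\cap[1,m]|}\sum_{p\in\PP_n,\ p\le m}f(T^{P(p)}x).
\]
We reprove the main theorem of Fornal \cite[Theorems 1.3 and 1.4]{For25}, in both its qualitative
and its quantitative form.

\begin{thm}[Fornal]\label{thm:main}
In every $\sigma$-finite measure-preserving system, $A_mf$ has a limit almost everywhere
whenever $f\in L^\rho(X)$ and $1<\rho<\infty$.
\end{thm}

The quantitative form concerns the $r$-variation $\cV^r$, the oscillation $\Osc_I$ and the jump
counting function $N_\lambda$ of the sequence $(A_mf)_m$. They are defined in Section~\ref{sec:proof}.

\begin{thm}[Fornal]\label{thm:quant}
Under the same hypotheses, for all $r>2$, all finite increasing sequences $I$ and all $\lambda>0$,
\[
  \frac{r-2}{r}\,\|\cV^r(A_mf)\|_\rho+\|\Osc_I(A_mf)\|_\rho
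  +\|\lambda N_\lambda(A_mf)^{1/2}\|_\rho\le C(n,P,\rho)\|f\|_\rho .
\]
\end{thm}

\begin{rmk}
A sequence of finite $r$-variation converges, so Theorem~\ref{thm:quant} implies
Theorem~\ref{thm:main}. The separate divergence result for $L^1$ in \cite{For25} is not discussed here.
\end{rmk}

The work closest to ours is the following.
\begin{enumerate}
\item Nair \cite{Nai93} proved convergence along polynomial values of all primes. The variation
inequality for those averages is due to Trojan \cite{Tro19}, and the oscillation and jump
inequalities to Mehlhop and S{\l}omian \cite{MS24}.
\item For polynomial averages over the integers, the jump and oscillation inequalities are in
\cite{MSZ20c,MSS23}. The shortest proof we know is that of Kosz, Mirek, S{\l}omian and Zhang
\cite{KMSZ26}. All these quantitative results rest on a version of the Ionescu--Wainger multiplier
theorem \cite{IW06}.
\item The only earlier proof for $\PP_n$ that we know is Fornal's. It obtains
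Theorem~\ref{thm:main} from Bourgain's multi-frequency and partial maximal inequalities. It obtains
Theorem~\ref{thm:quant} by a second argument, based on Ionescu--Wainger theory and on estimates for
Radon averages on $\RR$. Both arguments use the Magyar--Stein--Wainger sampling principle, bounds for
complete exponential sums, and a bilinear estimate of Matom\"aki and Shao \cite{MS21}.
\end{enumerate}

None of these results is used below, nor are Theorems~\ref{thm:bourgain} and~\ref{thm:wierdl}.
We quote the Siegel--Walfisz theorem for ray classes, a Diophantine lemma of Vinogradov, the
analogue of Theorem~\ref{thm:quant} for Birkhoff averages, and the triangle inequality for jumps.
Beyond these we need only transference, interpolation, and the inequalities of Khintchine and
Rademacher--Menshov.

The strategy is as follows. We give the prime $p$ the weight $p^{d-1}\log p$, where $d=\deg P$.
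Near a fraction $\theta$, the resulting average $K_t$ on $\ZZ$ has a multiplier close to
\[
  G(\theta)\cdot\frac1t\int_0^te^{2\pi iy\beta}\,dy,\qquad \xi=\theta+\beta,
\]
where $G$ decays like a power of the denominator. We group the times into blocks
$2^J\le t<2^{2J}$. The fractions with denominator dividing $\lfloor\sqrt J\rfloor!$ are accounted for
by Birkhoff averages of powers of the shift. On a block, the remainder has $2$-variation
$O(J^{-c})$ in $\ell^2$ for some $c>0$. By interpolation, it is therefore enough to bound the $2$-variation of $K_t$
on a block in $\ell^\rho$ by a power of $\log J$.

This last bound is where Ionescu--Wainger theory normally enters. We use instead the unitary
operator $\Phi_y$ with multiplier $e^{2\pi iy\beta}$. Since $\beta$ is additive on the major arcs,
$\Phi_y$ respects products of averages. It also nearly fixes averages of length much greater than
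$|y|$. These two facts bound all even moments when $f$ is an indicator function, and interpolation
and duality give every exponent.

Several ideas are borrowed. The blocks, the factorial modulus, the passage to well separated
scales and the use of rapidly increasing bounds on denominators come from Bourgain's treatment of
the maximal function \cite[Section 7]{Bou89}. The operator $\Phi_y$ is translation in the real
variable in the adelic picture of \cite{KMT22,Tao21}. A related product rule, for ordinary
translations and maximal functions, appears in \cite{LMWW26}. The moment computation follows the
classical ones for martingales and for Paley's superorthogonality; see \cite{Pie21}. We remove
weights as in \cite{MTZ17}, discretize time as in \cite{Zor15}, and use the Rademacher--Menshov
inequality as in \cite{MSZ20c}. Ray class characters and Vaughan's identity are used as in
\cite{For25} and, for linear phases, in Kane's earlier paper \cite{Kan13}. What we believe to be
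new is the estimate \eqref{eq:bessel} and its use in place of Ionescu--Wainger theory.

\subsection{Structure of paper}
Sections~\ref{sec:tools}--\ref{sec:minor} contain the number theory, and Section~\ref{sec:first}
condenses it into one formula for the multipliers. Section~\ref{sec:LP} proves the
Littlewood--Paley inequality. Section~\ref{sec:proof} completes the proof.

\section{Number theory tools}\label{sec:tools}

\subsection{Number theory notation}
Write $e(y)=e^{2\pi iy}$ and $\|y\|_\TT=\operatorname{dist}(y,\ZZ)$. Let $\tau$ be the divisor
function, and let $q(\theta)$ be the reduced denominator of $\theta\in\QQ/\ZZ$. Implied constants
may depend on $n$, $P$, Lebesgue exponents, and fixed parameters such as $A,B,C$.

Constant polynomials are trivial, so let $P$ have degree $d\ge1$ and leading coefficient $a$.
The proof will take place on $\ZZ$, where a reflection changes $P$ into $-P$. We may thus assume $a>0$.

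Let $\cO$ be the ring of integers of $\QQ(\sqrt{-n})$. All ideals below are ideals of $\cO$ prime
to $2n$. Let $m$ be a multiple of $2n$. Two ideals $\mfa,\mfb$ prime to $m$ lie in the same
\emph{ray class} modulo $m$ if $\alpha\mfa=\alpha'\mfb$ for some
$\alpha\equiv\alpha'\equiv1\pmod{m\cO}$. The classes form an abelian group $\cC(m)$ of order
$O(m^2)$, and the class of $\mfa$ determines its norm $\Nm\mfa$ modulo $m$.

Let $\cH\subset\cC(2n)$ consist of the classes of the ideals $(\gamma)$ with
$\gamma\in\ZZ[\sqrt{-n}]$. Any ideal in the class of $(\gamma)$ has a generator congruent to
$\gamma$ modulo $2n\cO$. This generator lies in $\ZZ[\sqrt{-n}]$, because
$2n\cO\subset\ZZ[\sqrt{-n}]$. Hence a prime $p\nmid2n$ belongs to $\PP_n$ exactly when it is the
norm of a prime ideal with class in $\cH$. There are then two such ideals, namely
$(u\pm v\sqrt{-n})$. Therefore
\begin{equation}\label{eq:ideals}
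  \Theta(x,\xi):=\sum_{\substack{p\in\PP_n\\ p\le x}}e(\xi P(p))\log p
  =\frac12\sum_{\substack{\Nm\mfp\le x\\ [\mfp]\in\cH}}e(\xi P(\Nm\mfp))\log\Nm\mfp+O(x^{2/3}).
\end{equation}
The error term covers the divisors of $2n$ and the prime ideals of norm $p^2$. It also allows us to
include higher powers of prime ideals, with the von Mangoldt weight.

\subsection{Essential arithmetic tools}
We quote two classical results.

\begin{prop}[Siegel--Walfisz theorem for ray classes \cite{Mit56,Gol70}]\label{prop:SW}
Let $A,B>0$. Uniformly for $m\le\log^Bx$ and $\mfc\in\cC(m)$,
\[
  \sum_{\mfp\in\mfc,\ \Nm\mfp\le x}\log\Nm\mfp=\frac{x}{|\cC(m)|}+O(x\log^{-A}x).
\]
\end{prop}

\begin{lem}[Vinogradov; see {\cite[Lemma 3.2]{GT12}}]\label{lem:vino}
There is an absolute constant $C$ with the following property. Let $0<\eta<1/2$,
$0<\varepsilon\le\eta^C$ and $H\ge\eta^{-C}$. If $\|h\alpha\|_\TT\le\varepsilon$ for at least
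$\eta H$ integers $|h|\le H$, then $\|q\alpha\|_\TT\le\eta^{-C}\varepsilon/H$ for some
$1\le q\le\eta^{-C}$.
\end{lem}

One form of Weyl's inequality will serve for all our sums. Let $\mathbf e_1,\mathbf e_2$ be the
standard basis of $\ZZ^2$, and put $\partial^i_hF(z)=F(z+h\mathbf e_i)-F(z)$.

\begin{lem}\label{lem:weyl}
For each $D\ge1$ there is $C_D$ with the following property. Let $0<\delta<1/2$ and
$H_1,H_2\ge\delta^{-C_D}$. Let $\Omega\subset\ZZ^2\cap([-H_1,H_1]\times[-H_2,H_2])$ meet each row and
each column in an interval. Suppose that $F:\ZZ^2\to\RR$, $\alpha\in\RR$ and
$i_1,\dots,i_D\in\{1,2\}$ satisfy
\[
  \partial^{i_1}_{h_1}\cdots\partial^{i_D}_{h_D}F\equiv\alpha h_1\cdots h_D
  \qquad\text{and}\qquad
  \Bigl|\sum_{z\in\Omega}e(F(z))\Bigr|\ge\delta H_1H_2 .
\]
Then $\|q\alpha\|_\TT\le\delta^{-C_D}/(H_{i_1}\cdots H_{i_D})$ for some $1\le q\le\delta^{-C_D}$.
\end{lem}

\begin{proof}
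If $D=1$, each line in the direction $\mathbf e_{i_1}$ contributes a geometric sum of size
$O(1/\|\alpha\|_\TT)$. Thus $\|\alpha\|_\TT\lesssim1/(\delta H_{i_1})$.

Let $D>1$ and $i=i_D$. Cauchy--Schwarz over the lines in the direction $\mathbf e_i$ gives
\[
  \sum_{|h|\le2H_i}\Bigl|\sum_{z\in\Omega\cap(\Omega-h\mathbf e_i)}e(\partial_h^iF(z))\Bigr|
  \gtrsim\delta^2H_i\,H_1H_2 .
\]
So the inner sum is $\gtrsim\delta^2H_1H_2$ for $\gtrsim\delta^2H_i$ values of $h$. For each of
them, induction gives $1\le q\le\delta^{-O(1)}$ with
$\|qh\alpha\|_\TT\le\delta^{-O(1)}/(H_{i_1}\cdots H_{i_{D-1}})$. A single $q$ serves for at least
$\delta^{O(1)}H_i$ values of $h$. If $C_D$ is large enough, Lemma~\ref{lem:vino} applies to
$q\alpha$ and finishes the proof.
\end{proof}

\section{Major arc analysis}\label{sec:major}

We need to know that a main term exists, but we never need its value.

\begin{thm}\label{thm:major}
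There are $c_0>0$ and $G:\QQ/\ZZ\to\CC$ with $|G|\le G(0)=1$ such that, for all $A,B>0$,
\[
  \Theta(x,\theta)=c_0G(\theta)x+O(x\log^{-A}x)\qquad\text{whenever } q(\theta)\le\log^Bx .
\]
Moreover, for all integers $Q\ge1$ and $y$,
\begin{equation}\label{eq:positive}
  \sum_{\theta\in Q^{-1}\ZZ/\ZZ}G(\theta)e(-\theta y)\ge0 .
\end{equation}
\end{thm}

\begin{proof}
Put $q=q(\theta)$. The prime ideals dividing $q$ contribute $O(\log q)$ to \eqref{eq:ideals}. For
the others, both the condition $[\mfp]\in\cH$ and the number $e(\theta P(\Nm\mfp))$ depend only on
the class of $\mfp$ in $\cC(2nq)$. Summing Proposition~\ref{prop:SW} over these $O(q^2)$ classes gives
the asymptotic formula, with $c_0=|\cH|/(2|\cC(2n)|)$ and $G(0)=1$. We have $|G|\le1$ because
$|\Theta(x,\theta)|\le\Theta(x,0)$. Finally, the sum in \eqref{eq:positive} is the limit of
$\frac{Q}{c_0x}\sum\log p$, taken over $p\in\PP_n$ with $p\le x$ and $P(p)\equiv y\pmod Q$.
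\end{proof}

\section{Minor arc analysis}\label{sec:minor}

\begin{thm}\label{thm:minor}
For each $A>0$ there is $B>0$ with the following property. If $x$ is large and
$|\Theta(x,\xi)|\ge x\log^{-A}x$, then $\|q\xi\|_\TT\le x^{-d}\log^Bx$ for some $1\le q\le\log^Bx$.
\end{thm}

\begin{proof}
Put $\cL=\log x$. For a character $\chi$ of $\cC(2n)$, let
\[
  Z(z)=\sum_\mfa\chi(\mfa)(\Nm\mfa)^{-z},\qquad -Z'(z)/Z(z)=\sum_m\Lambda_\chi(m)m^{-z}.
\]
At most $\tau(m)$ ideals have norm $m$, so the $m$th coefficients of $Z$ and $1/Z$ are at most
$\tau(m)$ in modulus. Also $|\Lambda_\chi(m)|\le2\log m$. Expanding the indicator of $\cH$ in
\eqref{eq:ideals} into characters, we find $\chi$ with
\begin{equation}\label{eq:large}
  \Bigl|\sum_{m\le x}\Lambda_\chi(m)e(\xi P(m))\Bigr|\gtrsim x\cL^{-A}.
\end{equation}
Set $\delta=\cL^{-2A-70}$ and $U=\delta^{-C_{2d}}$. Let $Z_1$ and $Z_2$ be the truncations of
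$-Z'/Z$ and $1/Z$ to $m\le U$. Vaughan's identity, which is checked by multiplying out, reads
\[
  -Z'/Z=Z_1-Z_2Z'-Z_1Z_2Z+(-Z'/Z-Z_1)(1-Z_2Z).
\]
The term $Z_1$ contributes only $\cL^{O(1)}$ to \eqref{eq:large}. So one of the other three terms
contributes $\gtrsim x\cL^{-A}$.

\emph{Type I sums.} Suppose that it is $Z_2Z'$ or $Z_1Z_2Z$. The coefficients of $Z_2$ and $Z_1Z_2$
are supported on $k\le U^2$ and have size at most $\cL^{O(1)}$. Remove the logarithm in $Z'$ by
partial summation. The pigeonhole principle then gives $k\le U^2$, $y\le x$ and $\mfc\in\cC(2n)$ with
\[
  \Bigl|\sum_{\mfa\in\mfc,\ \Nm\mfa\le y}e(\xi P(k\Nm\mfa))\Bigr|\ge x\cL^{-O(1)} .
\]
Fix an ideal $\mfb\in\mfc^{-1}$. The ideals $\mfa\in\mfc$ are given by $\mfa\mfb=(\gamma)$, where
$\gamma\in\mfb$ and $\gamma\equiv1\pmod{2n\cO}$, and each $\mfa$ arises from the same number of
$\gamma$. These $\gamma$ form a coset $\gamma_0+\ZZ\omega_1+\ZZ\omega_2$ of $2n\mfb$, and
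\[
  \Nm\mfa=R(u,v):=|\gamma_0+u\omega_1+v\omega_2|^2/\Nm\mfb .
\]
The coefficient $b$ of $u^2$ in $R$ is a positive integer of size $O(1)$. The region $R\le y$ is an
ellipse contained in a square of side $O(\sqrt x)$ about the origin. Apply Lemma~\ref{lem:weyl} to
$F=\xi P(kR(u,v))$, with $2d$ differences in $u$ and $\alpha=(2d)!\,a(kb)^d\xi$. This gives the conclusion.

\emph{Type II sums.} Otherwise $|\sum_{kl\le x}b_kc_l\,e(\xi P(kl))|\gtrsim x\cL^{-A}$, where the
coefficients are supported on $k,l>U$ and satisfy $|b_k|\le2\cL$ and $|c_l|\le\tau(l)^3$. Since
$\sum_{l\le x}\tau(l)^6/l\lesssim\cL^{64}$, the terms with $|c_l|>\cL^{A+66}$ contribute
$O(x\cL^{-A-1})$. Discard them, decompose dyadically, and rescale the coefficients to have modulus
at most $1$. We obtain $H_1,H_2\ge U$ with $H_1H_2\le4x$ and
\[
  \Bigl|\sum_{(k,l)\in\Omega}b'_kc'_l\,e(\xi P(kl))\Bigr|\ge4\delta x,\qquad
  \Omega=\Bigl\{\tfrac{H_1}2<k\le H_1,\ \tfrac{H_2}2<l\le H_2,\ kl\le x\Bigr\}.
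\]
In particular $H_1H_2\ge\delta x$. The left side is convex in each coefficient, so we may assume
$b'_k=e(\psi_1(k))$ and $c'_l=e(\psi_2(l))$ with $\psi_1,\psi_2$ real. Apply Lemma~\ref{lem:weyl} to
$F=\xi P(kl)+\psi_1(k)+\psi_2(l)$, with $d$ differences in each variable. These annihilate $\psi_1$
and $\psi_2$, and $\alpha=(d!)^2a\xi$. The conclusion follows again.
\end{proof}

Comparing the two theorems at a suitable scale gives the decay of $G$.

\begin{cor}\label{cor:decay}
There is $c>0$ such that $|G(\theta)|\lesssim q(\theta)^{-c}$.
\end{cor}

\begin{proof}
Take $B$ from Theorem~\ref{thm:minor} with $A=1$. For large $q(\theta)$, define $x$ by
$\log^Bx=q(\theta)/2$. If $1\le q\le\log^Bx$, then $\|q\theta\|_\TT\ge1/q(\theta)>x^{-d}\log^Bx$.
Hence $|\Theta(x,\theta)|<x/\log x$. Theorem~\ref{thm:major} now gives
$|G(\theta)|\lesssim1/\log x\lesssim q(\theta)^{-1/B}$.
\end{proof}

\section{Proof of Theorem \ref{thm:quant} -- first part}\label{sec:first}

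By Calder\'on's transference principle \cite{Cal68}, it suffices to treat $X=\ZZ$ with counting
measure and $Tx=x+1$. We say that the operator $Kf=\sum_yk(y)f(\cdot+y)$ has kernel $k$ and
multiplier $\widehat K(\xi)=\sum_yk(y)e(\xi y)$. Put $w(p)=p^{d-1}\log p$ and
\[
  W(t)=\sum_{p\in\PP_n,\ ap^d\le t}w(p),\qquad
  K_tf(x)=\frac1{W(t)}\sum_{p\in\PP_n,\ ap^d\le t}w(p)f(x+P(p)).
\]
When a new prime raises the total weight from $W$ to $W'$, the average changes by $1-W/W'$ times a
difference of two contractions. As $1-W/W'\le\log(W'/W)$, the total variation $\cV^1$ satisfies
\begin{equation}\label{eq:V1}
  \|\cV^1(K_uf:t\le u\le t')\|_\rho\le2\log\frac{W(t')}{W(t)}\,\|f\|_\rho\qquad(1\le\rho\le\infty).
\end{equation}

Our only cutoff function is $\phi(y)=\max(1-|y|,0)$. For $0<\delta\le1/2$ and $y\in\RR$, the
multiplier $e(y\xi)\phi(\xi/\delta)$ on $\TT=[-\frac12,\frac12)$ has the Fej\'er kernel
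\begin{equation}\label{eq:fejer}
  k(x)=\delta\Bigl(\frac{\sin\pi\delta(x-y)}{\pi\delta(x-y)}\Bigr)^2,
  \qquad\text{with } k\ge0 \text{ and } \sum_{x\in\ZZ}k(x)=1 .
\end{equation}

\subsection{A Fourier approximant for the kernels $K_t$}
Let $J$ be a large integer. Write each $\xi\in\TT$ as
\[
  \xi=\theta(\xi)+\beta(\xi),
\]
where $\theta=\theta(\xi)$ is a nearest fraction with denominator at most $2^{J/10}$, and
$\beta=\beta(\xi)\in[-\frac12,\frac12)$. Distinct fractions of this kind are at least $2^{-J/5}$ apart.
Let $v(y)=\int_0^1e(uy)\,du$, so that $|v(y)|\le\min(1,1/|y|)$ and $|v(y)-1|\lesssim|y|$.

\begin{prop}\label{prop:approx}
For every $A>0$, uniformly for $2^{J/2}\le t\le2^{2J}$ and $\xi\in\TT$,
\[
  W(t)=\frac{c_0t}{ad}\bigl(1+O(J^{-A})\bigr),\qquad
  \widehat K_t(\xi)=G(\theta)v(t\beta)+O(J^{-A}).
\]
\end{prop}

\begin{proof}
Put $x=(t/a)^{1/d}$, so that $\log x$ is comparable to $J$, and take $B$ large in terms of $A$.

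Suppose first that $q(\theta)\le J^B$ and $|\beta|\le J^B/t$. For all $y\le x$ we have
$\Theta(y,\theta)=c_0G(\theta)y+O(xJ^{-A-B})$. This is trivial for $y\le\sqrt x$ and follows from
Theorem~\ref{thm:major} otherwise. Partial summation gives
\[
  W(t)\widehat K_t(\xi)=c_0G(\theta)\int_0^xy^{d-1}e(\beta P(y))\,dy+O(tJ^{-A})
  =\frac{c_0t}{ad}\,G(\theta)v(t\beta)+O(tJ^{-A}),
\]
since $\beta P(y)=\beta ay^d+O(J^B/x)$. The case $\xi=0$ is the formula for $W(t)$. Dividing by it
gives the formula for $\widehat K_t(\xi)$.

For all other $\xi$, Corollary~\ref{cor:decay} and the decay of $v$ give
$G(\theta)v(t\beta)=O(J^{-A})$. Suppose that $|\widehat K_t(\xi)|>J^{-A}$. Partial summation gives
$y\le x$ with $|\Theta(y,\xi)|\gtrsim xJ^{-A}$, which forces $y\gtrsim xJ^{-A}$. By
Theorem~\ref{thm:minor}, $\xi$ is within $J^B/t$ of a fraction with denominator at most $J^B$. By
separation this fraction is $\theta(\xi)$, a contradiction.
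\end{proof}

\section{Bourgain's partial maximal inequality revisited}\label{sec:LP}

Fix an integer $C\ge1$. For large $J$, subdivide the block $[2^J,2^{2J}]$ by the points
\begin{equation}\label{eq:grid}
  t_k=2^{J+k/J^C},\qquad 0\le k\le M:=J^{C+1}.
\end{equation}
For polynomial averages, Bourgain bounded the maximal function over such a block by $O(\log J)$.
We prove a similar bound for signed sums of increments.

\begin{prop}\label{prop:LP}
For $1<\rho<\infty$ and all $\epsilon_1,\dots,\epsilon_M\in[-1,1]$,
\[
  \Bigl\|\sum_{k=1}^M\epsilon_k(K_{t_k}-K_{t_{k-1}})f\Bigr\|_\rho\lesssim(\log J)^2\|f\|_\rho .
\]
\end{prop}

For integers $J\le j<2J$, let $D_j$ be the part of this operator with $2^j<t_k\le2^{j+1}$. Let
$\nu_j$ be the signed measure obtained from $D_j$ by replacing each $K_t$ with the uniform probability
measure on $[0,t]$. It is supported in $[0,2^{j+1}]$ and has integral zero. Its total variation is at
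most $\sum2\log(t_k/t_{k-1})=2\log2$. Together with the decay of $v$, this gives
\begin{equation}\label{eq:kappa}
  \kappa_j(\beta):=\int e(y\beta)\,d\nu_j(y),\qquad
  |\kappa_j(\beta)|\lesssim\min\Bigl(1,\ 2^j|\beta|,\ \frac{M}{2^j|\beta|}\Bigr).
\end{equation}
By Proposition~\ref{prop:approx}, $\widehat D_j(\xi)=G(\theta)\kappa_j(\beta)+O(J^{-A})$ for every $A$.

Put $Y=\lceil(\log J)^2\rceil$, so that $2^Y$ exceeds any fixed power of $J$. Let $\cJ$ be the set of
$j\in[J,2J)$ in one residue class modulo $Y$. By \eqref{eq:kappa},
\begin{equation}\label{eq:overlap}
  \sum_{J\le j<2J}|\kappa_j(\beta)|\lesssim\log J,\qquad\sum_{j\in\cJ}|\kappa_j(\beta)|\lesssim1 .
\end{equation}

Until the last paragraph of this section, $f$ is the indicator of a finite set. Put
\[
  f_j=D_jf,\qquad g=K_{2^{J/2}}f .
\]
These functions are real and finitely supported. By \eqref{eq:V1}, they are $O(1)$ in $\ell^\infty$
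and $O(\|f\|_2)$ in $\ell^2$. Write $h\approx h'$ if $\|h-h'\|_2\lesssim_AJ^{-A}\|f\|_2$ for every $A$.

For $y\in\RR$, let $\Phi_y$ be the unitary operator on $\ell^2(\ZZ)$ with multiplier $e(y\beta(\xi))$.
Then
\begin{align}
  f_j&\approx\int\Phi_yg\,d\nu_j(y),\label{eq:represent}\\
  \Phi_yf_j&\approx f_j\qquad\text{if }|y|\le2^{j-Y+1}.\label{eq:invariant}
\end{align}
Both follow from Plancherel's theorem and Proposition~\ref{prop:approx}, because \eqref{eq:kappa} gives
\[
  |(1-v(2^{J/2}\beta))\kappa_j(\beta)|\lesssim M2^{-J/2},\qquad
  |(e(y\beta)-1)\kappa_j(\beta)|\lesssim M2^{-Y}.
\]

\begin{lem}[Product rule]\label{lem:product}
Fix $m\ge0$. Let $y\in\RR$, and let $h_0$ be $g$ or one of the $f_j$. Let each of $h_1,\dots,h_m$ be
some $f_j$ with $|y|\le2^{j-Y+1}$. Then
\[
  \Phi_y(h_0h_1\cdots h_m)\approx(\Phi_yh_0)\,h_1\cdots h_m .
\]
\end{lem}

\begin{proof}
Given $A>0$, define $R_0,\dots,R_m$ recursively by $R_i^c=J^A(R_0\cdots R_{i-1})^2$, with $c$ as in
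Corollary~\ref{cor:decay}. Each $R_i$ is a fixed power of $J$. Let $h_i'$ be the result of applying to
$h_i$ the multiplier
\[
  \mathbf 1_{q(\theta)\le R_i}\,\phi(2^{J/3}\beta).
\]
Then
\begin{equation}\label{eq:truncate}
  \|h_i-h_i'\|_2\lesssim R_i^{-c}\|f\|_2,\qquad
  \|h_i'\|_\infty+\|\Phi_yh_i'\|_\infty\lesssim R_i^2 .
\end{equation}
For the first bound, note that the multiplier taking $f$ to $h_i$ has modulus
$\lesssim q(\theta)^{-c}\min(1,M2^{-J/2}/|\beta|)$, up to an error smaller than any power of $J$,
and that $1-\phi(2^{J/3}\beta)\le2^{J/3}|\beta|$. For the second, apply \eqref{eq:fejer} at each of
the at most $R_i^2$ fractions involved.

Suppose that $\xi_i$ lies in the Fourier support of $h_i'$ for each $i$. Then $\sum_i\theta(\xi_i)$
has denominator at most $R_0\cdots R_m\le2^{J/10}$, and
$|\sum_i\beta(\xi_i)|\le(m+1)2^{-J/3}<\frac122^{-J/5}$. Hence $\beta(\sum_i\xi_i)=\sum_i\beta(\xi_i)$.
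The Fourier transform of a product is a convolution, so we have the exact identity
\begin{equation}\label{eq:exact}
  \Phi_y(h_0'\cdots h_m')=(\Phi_yh_0')\cdots(\Phi_yh_m').
\end{equation}

To return to the $h_i$, we use
\[
  a_0\cdots a_m-b_0\cdots b_m=\sum_{i=0}^mb_0\cdots b_{i-1}(a_i-b_i)a_{i+1}\cdots a_m
\]
twice. First take $a_i=h_i$ and $b_i=h_i'$. Then take $a_0=\Phi_yh_0$, $a_i=h_i$ for $i\ge1$, and
$b_i=\Phi_yh_i'$. In both cases $a_1,\dots,a_m$ are bounded and $\|b_i\|_\infty\lesssim R_i^2$. Also
$\|a_i-b_i\|_2\lesssim R_i^{-c}\|f\|_2$, by \eqref{eq:truncate}, \eqref{eq:invariant} and unitarity.
By the choice of the $R_i$, both differences of products are $O(J^{-A}\|f\|_2)$ in $\ell^2$. With
\eqref{eq:exact} and unitarity, this proves the lemma.
\end{proof}

\subsection{Superorthogonality and moments}
All indices in this subsection belong to $\cJ$.

\begin{lem}\label{lem:orth}
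Fix $m\ge1$, and let $H=f_{j_1}\cdots f_{j_m}$ with $j_1\le\dots\le j_m$. For every $A>0$,
\begin{align}
  |\langle f_l,H\rangle|&\lesssim J^{-A}\|f\|_2^2\qquad\text{if } l<j_1,\label{eq:orth}\\
  \sum_{l<j_1}\|f_lH\|_2^2&\lesssim\|H\|_2^2+J^{-A}\|f\|_2^2 .\label{eq:bessel}
\end{align}
\end{lem}

\begin{proof}
Let $l<j_1$ and $|y|\le2^{l+1}$. Then $|y|\le2^{j_1-Y+1}$, so Lemma~\ref{lem:product} and
\eqref{eq:invariant} give $\Phi_yH\approx H$ and $\Phi_y(gH)\approx(\Phi_yg)H$. By
\eqref{eq:represent}, up to errors $O(J^{-A}\|f\|_2^2)$,
\[
  \langle f_l,H\rangle=\int\langle g,\Phi_{-y}H\rangle\,d\nu_l(y)=\langle g,H\rangle\int d\nu_l=0 .
\]
This is \eqref{eq:orth}. Since $H$ is bounded, we also have
\[
  f_lH\approx\int(\Phi_yg)H\,d\nu_l(y)\approx\int\Phi_y(gH)\,d\nu_l(y).
\]
The last expression is the multiplier $\kappa_l(\beta(\xi))$ applied to $gH$, a function independent
of $l$. By \eqref{eq:overlap} and Plancherel's theorem, the squared $\ell^2$ norms of these
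expressions sum to $O(\|gH\|_2^2)$. As $0\le g\le1$, this proves \eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LP}]
Fix $m\ge2$, and put $S=(\sum_jf_j^2)^{1/2}$. Expanding the power gives
\[
  \|S\|_{2m}^{2m}\le m!\sum_{j_1\le\dots\le j_m}\|f_{j_1}\cdots f_{j_m}\|_2^2 .
\]
Sum over $j_1$, using \eqref{eq:bessel} for $j_1<j_2$ and $\|f_{j_1}\|_\infty\lesssim1$ for $j_1=j_2$.
Then sum over $j_2$ in the same way, and continue. There are $O(J^m)$ error terms, so we may take $A=m$.
The last sum is $\sum_j\|f_j\|_2^2\lesssim\|f\|_2^2$, by \eqref{eq:overlap} and \eqref{eq:represent}.
Since $f$ is an indicator,
\begin{equation}\label{eq:square}
  \|S\|_{2m}^{2m}\lesssim\|f\|_2^2=\|f\|_{2m}^{2m}.
\end{equation}

Next put $u=\sum_jf_j$ and $u_l=\sum_{j\ge l}f_j$. Telescoping and Taylor's formula give, pointwise,
\[
  u^{2m}=\sum_l\bigl(u_l^{2m}-(u_l-f_l)^{2m}\bigr)
  \le2m\sum_lf_l(u_l-f_l)^{2m-1}+O\Bigl(\sum_lf_l^2u_l^{2m-2}+S^{2m}\Bigr).
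\]
Convexity of $y\mapsto y^{2m-2}$ gives
\[
  \sum_lf_l^2u_l^{2m-2}\le S^2u^{2m-2}-(2m-2)\sum_l\sum_{j<l}f_jf_l^2u_l^{2m-3}.
\]
The expressions $\sum_lf_l(u_l-f_l)^{2m-1}$ and $\sum_l\sum_{j<l}f_jf_l^2u_l^{2m-3}$ expand into
$O(J^{2m})$ products in which the smallest index occurs just once. By \eqref{eq:orth}, their sums over
$\ZZ$ are $O(\|f\|_2^2)$. H\"older's inequality therefore yields
\[
  \|u\|_{2m}^{2m}\lesssim\|S\|_{2m}^2\|u\|_{2m}^{2m-2}+\|S\|_{2m}^{2m}+\|f\|_{2m}^{2m}.
\]
With \eqref{eq:square}, this gives $\|u\|_{2m}\lesssim\|f\|_{2m}$.

Thus $\sum_{j\in\cJ}D_j$ is uniformly bounded on indicators in $\ell^{2m}$, for each $m\ge2$. A linear
operator bounded on indicators at two exponents is bounded at every exponent strictly between them
\cite{SW59}. So this operator is uniformly bounded on $\ell^\rho$ for each $4<\rho<\infty$.
A convolution operator has the same norm at dual exponents, and one more interpolation covers all
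$1<\rho<\infty$. Summing over the $Y$ classes $\cJ$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:quant}}\label{sec:proof}

For a family $F=(F_t)$ of functions, define pointwise
\[
  \cV^r(F)=\sup_{u_0<\dots<u_k}\Bigl(\sum_{i=1}^k|F_{u_i}-F_{u_{i-1}}|^r\Bigr)^{1/r},\qquad
  \Osc_I(F)=\Bigl(\sum_j\sup_{I_j\le t\le I_{j+1}}|F_t-F_{I_j}|^2\Bigr)^{1/2}.
\]
Let $N_\lambda(F)$ be the supremum of those $k$ for which some $u_0<\dots<u_k$ satisfy
$|F_{u_i}-F_{u_{i-1}}|>\lambda$ for all $i$. Oscillation is often defined with half-open intervals,
as in \cite{For25}. Our version dominates that one. It is in turn dominated by the sum of two
half-open oscillations, along the even-numbered and the odd-numbered terms of an extension of $I$.
So the choice does not affect bounds uniform in $I$.

Put $\bV(F)=\sup_t|F_t|+\cV^2(F)$ and
\[
  [F]_\rho=\bigl\|\sup_t|F_t|\bigr\|_\rho+\sup_{r>2}\frac{r-2}r\|\cV^r(F)\|_\rho
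  +\sup_I\|\Osc_I(F)\|_\rho+\sup_{\lambda>0}\|\lambda N_\lambda(F)^{1/2}\|_\rho .
\]
By monotone convergence, it suffices to bound these quantities uniformly over finite sets of times.
We use four standard facts, valid for $1<\rho<\infty$.
\begin{enumerate}[label=(\Alph*)]
\item\label{f:V2} We have $[F]_\rho\lesssim\|\bV(F)\|_\rho$, and a nondecreasing change of the time
variable does not increase $[F]_\rho$. Both statements follow from the definitions.
\item\label{f:triangle} We have $[\sum_iF^{(i)}]_\rho\lesssim\sum_i[F^{(i)}]_\rho$, uniformly in the
number of terms. Indeed, the jump term is equivalent to a seminorm \cite[Corollary 2.11]{MSZ20a},
and the other terms are seminorms.
\item\label{f:birkhoff} In any system, the Birkhoff averages $F_m=\frac1m\sum_{i=0}^{m-1}f\circ T^i$
satisfy $[F]_\rho\lesssim\|f\|_\rho$, with a constant depending only on $\rho$
\cite{JKRW98,JRW03}; see also \cite{JSW08}. The stated dependence on $r$ follows from the jump
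inequality by \cite[Lemma 2.12]{MSZ20a} and interpolation.
\item\label{f:RM} For a finite family $F_0,\dots,F_M$,
\[
  \|\bV(F)\|_\rho\lesssim\|F_0\|_\rho+\log(2M)\sup_{\epsilon_k\in[-1,1]}
  \Bigl\|\sum_{k=1}^M\epsilon_k(F_k-F_{k-1})\Bigr\|_\rho .
\]
To see this, repeat the last term until $M$ is a power of $2$. Then apply Khintchine's inequality to
each square function in the Rademacher--Menshov inequality \cite[Lemma 2.5]{MSZ20b},
\[
  \cV^2(F)\le\sqrt2\sum_{1\le 2^i\le M}\Bigl(\sum_{0\le j<M/2^i}|F_{(j+1)2^i}-F_{j2^i}|^2\Bigr)^{1/2}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We must show that $[A_mf]_\rho\lesssim\|f\|_\rho$ on $\ZZ$.

\medskip
\textit{\textbf{Step 1:} Attaching the weights.}
List $\PP_n$ as $p_1<p_2<\cdots$. Put $w_i=w(p_i)$, $W_i=w_1+\dots+w_i$ and $F_i=K_{ap_i^d}f$.
Summation by parts gives
\[
  A_{p_k}f=\frac1k\sum_{i<k}\lambda_iF_i+\frac{W_k}{kw_k}F_k,\qquad
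  \lambda_i=W_i\Bigl(\frac1{w_i}-\frac1{w_{i+1}}\Bigr)\ge0,
\]
and the coefficients on the right sum to $1$. Hence $A_{p_k}f=\int_0^1F_{i(u,k)}\,du$, where
\[
  i(u,k)=\min\bigl(\{k\}\cup\{i\ge1:\lambda_1+\dots+\lambda_i\ge uk\}\bigr)
\]
is nondecreasing in $k$. On a finite range of $k$, this integral is a finite convex combination of
time changes of $F$. By \ref{f:V2} and \ref{f:triangle}, it suffices to prove
$[K_tf]_\rho\lesssim\|f\|_\rho$.

\medskip
\textit{\textbf{Step 2:} Discretizing time.}
Put $\rho_0=\min(\rho,2)$, and fix an integer $C>1/(\rho_0-1)$. From now on $J=2^s$, where $s\ge s_0$
and $s_0$ is a large constant. Let $\cG_s=\{t_0,\dots,t_{M-1}\}\subset[2^J,2^{2J})$ be as in
\eqref{eq:grid}, and let $\cG=\bigcup_s\cG_s$. The times before $\min\cG$ involve only $O(1)$ distinct
contractions and may be ignored.

For later $t$, let $t^-$ be the largest point of $\cG$ not exceeding $t$. Then
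$\bV(K_tf-K_{t^-}f)$ is bounded by a constant times the $\ell^2$ sum, over all $s$ and $k$, of the
total variations of $K_tf$ on the intervals $[t_{k-1},t_k]$. By \eqref{eq:V1} and
Proposition~\ref{prop:approx}, each of these variations has $\ell^\rho$ norm $O(J^{-C}\|f\|_\rho)$. Thus
\[
  \|\bV(K_tf-K_{t^-}f)\|_\rho\lesssim
  \Bigl(\sum_{J=2^s}J^{C+1}J^{-C\rho_0}\Bigr)^{1/\rho_0}\|f\|_\rho\lesssim\|f\|_\rho .
\]
It remains to bound $[K_tf:t\in\cG]_\rho$.

\medskip
\textit{\textbf{Step 3:} A model made of Birkhoff averages.}
Let $Q_s=\lfloor2^{s/2}\rfloor!$, which is at most $2^{J/10}$ since $s_0$ is large. Put
$\Gamma_s=Q_s^{-1}\ZZ/\ZZ$ for $s\ge s_0$, and $\Gamma_{s_0-1}=\varnothing$. Define operators
$\sigma_s$ and $B_{Q,t}$ by
\[
  \widehat\sigma_s(\xi)=\sum_{\theta'\in\Gamma_s\setminus\Gamma_{s-1}}G(\theta')\,\phi\bigl(2Q_s(\xi-\theta')\bigr),
  \qquad
  B_{Q,t}f(x)=\frac1{\lceil t/Q\rceil}\sum_{0\le i<t/Q}f(x+Qi),
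\]
where $\xi-\theta'$ is taken in $[-\frac12,\frac12)$.

The summands of $\widehat\sigma_s$ do not overlap, and for $s>s_0$ they have $q(\theta')>2^{(s-1)/2}$.
So $\sigma_s$ has norm $O(2^{-cs/2})$ on $\ell^2$. If we sum instead over all of $\Gamma_s$, or over all of
$\Gamma_{s-1}$, the kernel is a sum \eqref{eq:positive} times a Fej\'er kernel. It is therefore
nonnegative, and its mass is the value of the multiplier at $0$, which is at most $1$. So $\sigma_s$ has
norm at most $2$ on $\ell^1$ and on $\ell^\infty$. By interpolation, its norm on $\ell^{\rho_1}$ decays
geometrically in $s$, for every $1<\rho_1<\infty$. Our model is
\[
  L_t=\sum_{s\ge s_0}\mathbf 1_{t\ge2^{2^s}}\,B_{Q_s,t}\,\sigma_s .
\]
The $B_{Q,t}$ are Birkhoff averages for $x\mapsto x+Q$. A cutoff in time costs only a constant factor,
by \ref{f:V2}, \ref{f:triangle} and the identity
$\mathbf 1_{t\ge u}F_t=F_{\max(t,u)}-\mathbf 1_{t<u}F_u$. Hence \ref{f:triangle} and \ref{f:birkhoff} give
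\begin{equation}\label{eq:model}
  [L_tf]_{\rho_1}\lesssim\sum_s\|\sigma_sf\|_{\rho_1}\lesssim\|f\|_{\rho_1}\qquad(1<\rho_1<\infty).
\end{equation}

\medskip
\textit{\textbf{Step 4:} The error is small in $\ell^2$.}
For $Q\le t$ and all real $\gamma$,
\begin{equation}\label{eq:dirichlet}
  \phi(2Q\gamma)\widehat B_{Q,t}(\gamma)=v(t\gamma)+O(Q/t).
\end{equation}
If $|Q\gamma|>1/2$, this is the decay of $v$. Otherwise $|\widehat B_{Q,t}(\gamma)|\lesssim1/|t\gamma|$ and
$\phi(2Q\gamma)=v(Q\gamma)+O(|Q\gamma|)$, while
\[
  v(Q\gamma)\widehat B_{Q,t}(\gamma)=v\bigl(Q\lceil t/Q\rceil\gamma\bigr)=v(t\gamma)+O(Q/t).
\]

Let $t\in\cG_s$. Since $\widehat B_{Q,t}$ has period $1/Q$, \eqref{eq:dirichlet} gives
\[
  \widehat L_t(\xi)=\sum_{\theta'\in\Gamma_s}G(\theta')v\bigl(t(\xi-\theta')\bigr)+O(Q_s^2/t).
\]
Each $\theta'\ne\theta(\xi)$ is at distance at least $\frac122^{-J/5}$ from $\xi$, so these terms
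contribute $O(Q_s2^{J/5}/t)$ in total. By Proposition~\ref{prop:approx}, the error $E_t=K_t-L_t$ satisfies
\[
  \widehat E_t(\xi)=\mathbf 1_{\theta\notin\Gamma_s}\,G(\theta)v(t\beta)+O(J^{-A})\qquad\text{for every }A .
\]
Here $|\mathbf 1_{\theta\notin\Gamma_s}G(\theta)|\lesssim2^{-cs/2}$. By the first bound in
\eqref{eq:overlap}, every sum $\sum_{k=1}^{M-1}\epsilon_k(\widehat E_{t_k}-\widehat E_{t_{k-1}})$ with
$\epsilon_k\in[-1,1]$ is $O(s2^{-cs/2})$. Plancherel's theorem and \ref{f:RM} give
\begin{equation}\label{eq:l2}
  \|\bV(E_tf:t\in\cG_s)\|_2\lesssim s^22^{-cs/2}\|f\|_2 .
\end{equation}

\medskip
\textit{\textbf{Step 5:} Interpolation.}
Let $1<\rho_1<\infty$. Proposition~\ref{prop:LP} and \ref{f:RM} show that $\bV(K_tf:t\in\cG_s)$ has
$\ell^{\rho_1}$ norm $O(s^3\|f\|_{\rho_1})$. On $\cG_s$, H\"older's inequality gives
$\cV^2\le M^{1/2-1/r}\cV^r\lesssim\cV^r$ for $r=2+1/s$. So \eqref{eq:model} shows that
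$\bV(L_tf:t\in\cG_s)$ has $\ell^{\rho_1}$ norm $O(s\|f\|_{\rho_1})$. Hence
\begin{equation}\label{eq:lp}
  \|\bV(E_tf:t\in\cG_s)\|_{\rho_1}\lesssim s^3\|f\|_{\rho_1}.
\end{equation}
If $\rho\ne2$, choose $\rho_1$ so that $\rho$ lies strictly between $2$ and $\rho_1$, and apply the
Marcinkiewicz theorem to \eqref{eq:l2} and \eqref{eq:lp}. If $\rho=2$, use \eqref{eq:l2} alone. In both
cases there is $c'>0$ with
\[
  \|\bV(E_tf:t\in\cG)\|_\rho\lesssim\sum_s\|\bV(E_tf:t\in\cG_s)\|_\rho
  \lesssim\sum_ss^32^{-c's}\|f\|_\rho\lesssim\|f\|_\rho .
\]
Since $K_t=L_t+E_t$, this bound, \eqref{eq:model}, \ref{f:V2} and \ref{f:triangle} give
$[K_tf:t\in\cG]_\rho\lesssim\|f\|_\rho$. Theorem~\ref{thm:quant} follows, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
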